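\documentclass[fontsize=11pt,a4paper,DIV=14]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xcolor}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\definecolor{myblue}{rgb}{0.19,0.55,0.91}
\newcommand{\defi}[1]{\textcolor{myblue}{\emph{#1}}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sq}[5]{{#1}{#2}{#3}{#4}{#5}}

\title{Flip Graph Connectivity for Arrangements~of~Pseudolines and~Signotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\centerline{\textbf{Abstract}}
\medskip
\noindent
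Signotopes of rank $r$ are the elements of higher Bruhat orders, and in rank~3 they
encode arrangements of pseudolines. Felsner and Weil (2001) conjectured that the flip
graph of $r$-signotopes on $n$ elements has minimum degree $n-r+1$ and is
$(n-r+1)$-connected. Alves Radtke et al.\ (SODA 2024) confirmed this for $r=3$ when
$n\le 7$ or $n\ge 24$. We decide the conjecture for all $r$ and~$n$.

First we prove that the connectivity of the flip graph always equals its minimum degree.
In particular, the triangle flip graph on arrangements of $n$ pseudolines is
$(n-2)$-connected for every~$n$. Then we show that the conjectured value is wrong in every
rank $r\ge4$, where the minimum degree is at most $n-r+1-\lfloor (n-r)/4\rfloor$.
The conjectured statement holds if and only if $r=3$ or $n\le r+3$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A flip graph records how the members of a combinatorial family can be turned into each
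other by local changes. Once such a graph is known to be connected, one may ask how many
vertices must be removed to disconnect it. The minimum degree is an upper bound, since the
neighbors of a vertex cut it off from the rest. For triangulations of planar point sets this
question was studied by Wagner and Welzl~\cite{WW}. Here we study it for arrangements of
pseudolines and their analogues in higher dimension.

An \defi{arrangement of pseudolines} consists of simple bi-infinite curves in the plane, any
two of which meet exactly once and cross there. Our arrangements are \defi{simple} (no three
curves meet in a point) and \defi{marked} (one unbounded cell is distinguished).
A \defi{triangle flip} pushes one side of a triangular cell over the opposite corner.
Let $\mathbf{F}_n$ be the graph of these flips on the isomorphism classes of arrangements of $n$
pseudolines. Its connectedness goes back to Ringel~\cite{Ringel}. Felsner and
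Kriegel~\cite{FK} proved that every arrangement has at least $n-2$ triangles, so the minimum
degree of $\mathbf{F}_n$ is at least $n-2$. This value is attained.

The analogues in higher dimension are the \emph{$r$-signotopes}. These are assignments of signs
to the $r$-subsets of $[n]=\{1,\dots,n\}$ that are monotone on every $(r+1)$-set; see
Section~\ref{sec:prelim}. They are the elements of the higher Bruhat order $B(n,r-1)$ of Manin
and Schechtman~\cite{MS}, see also Ziegler~\cite{Ziegler}. In their flip graph $\GG^r_n$, two
signotopes are adjacent if they differ in a single sign. We write $\delta^r_n$ for its minimum degree.
Felsner and Weil~\cite{FW} showed that $\GG^3_n$ is isomorphic to $\mathbf{F}_n$, and they proposed the
following.

\begin{conjecture}[\cite{FW}, see {\cite[Conjecture~1]{AFORSV}}]
\label{conj}
For $r\ge3$ we have $\delta^r_n=n-r+1$, and $\GG^r_n$ is $(n-r+1)$-connected.
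\end{conjecture}

The best previous result known to us is due to Alves Radtke, Felsner, Obenaus, Roch, Scheucher,
and Vogtenhuber~\cite{AFORSV}. They proved that $\mathbf{F}_n$ is $(n-2)$-connected for $n\le7$ and
for $n\ge24$, by routing disjoint paths into a zonotopal subgraph found by Felsner and
Ziegler~\cite{FZ}. They note that the bichromatic triangle conjecture (see~\cite{AKL}) would lower the
threshold to~22, and they leave the ranks $r\ge4$ open. We remove the restriction on~$n$.

\begin{theorem}
\label{thm:pseudolines}
For every $n\ge3$, the triangle flip graph $\mathbf{F}_n$ is $(n-2)$-connected.
\end{theorem}

In view of the bound of Felsner and Kriegel, this is the case $r=3$ of the next theorem.

\begin{theorem}
\label{thm:connectivity}
For all $n\ge r\ge3$, the vertex connectivity of $\GG^r_n$ equals its minimum degree~$\delta^r_n$.
\end{theorem}

From~\cite{AFORSV} we take two ideas: sweeping an element into an extreme position, and using an initial
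flip as a marker that keeps paths apart. As in~\cite{WW}, we also exploit the 4-cycles formed by
commuting flips. No polytope is needed, and the proof does not require knowing the value of
$\delta^r_n$. In higher rank that value turns out to be smaller than conjectured.

\begin{theorem}
\label{thm:degree}
For all $r\ge4$ and $n\ge r+4$,
\[
\Big\lceil\frac{2n}{r}\Big\rceil\ \le\ \delta^r_n\ \le\ n-r+1-\Big\lfloor\frac{n-r}{4}\Big\rfloor .
\]
\end{theorem}

The lower bound is a routine double count; the point of the theorem is the upper bound, which comes
from a recursive construction. Its first step gives a 4-signotope on 8 elements with only four flips.
This signotope is not new. Ziegler~\cite[Theorem~4.5]{Ziegler} used it to show that $B(8,3)$ is not
ordered by inclusion, and Poliakova~\cite{Poliakova} recently generalized it for a different purpose.
To our knowledge, its bearing on Conjecture~\ref{conj} has not been noticed.

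A similar phenomenon is known for oriented matroids. Richter-Gebert~\cite{RG} constructed projective
arrangements of $4k$ pseudoplanes with only $3k+1$ simplicial cells, see also~\cite{BR}, and Gu and
Knauer~\cite{GK} found a non-uniform oriented matroid without any simplicial cell. Our recursion is in the
spirit of Richter-Gebert's connected sum. His result does not imply ours, because the
pseudohyperplanes of a signotope must form a cyclic arrangement at infinity.

In the remaining range the conjectured degree is correct.

\begin{proposition}
\label{prop:small}
For $r\ge3$ and $r\le n\le r+3$ we have $\delta^r_n=n-r+1$.
\end{proposition}

Together these results decide every instance of the conjecture.

\begin{corollary}
Let $n\ge r\ge3$. Each of the two assertions of Conjecture~\ref{conj} holds for the pair $(r,n)$ if and only if
$r=3$ or $n\le r+3$.
\end{corollary}

\paragraph{Outline.}
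Section~\ref{sec:prelim} collects the facts about flips and sweeps that we need.
In Section~\ref{sec:connectivity} we prove Theorem~\ref{thm:connectivity}, and with it
Theorem~\ref{thm:pseudolines}. Section~\ref{sec:degree} treats the minimum degree and contains the proofs of
Theorem~\ref{thm:degree} and Proposition~\ref{prop:small}. Open problems are discussed in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $r\ge3$. We write $F+y$ for $F\cup\{y\}$ and $F-y$ for $F\setminus\{y\}$, and we identify the signs
with~$\pm1$.

\paragraph{Signotopes and fliples.}
Let $E$ be a finite linearly ordered set, usually $[n]$, and let $\sigma\colon\binom{E}{r}\to\{+,-\}$.
A \defi{packet} is an $(r+1)$-set $P=\{p_1<\dots<p_{r+1}\}\subseteq E$. Its \defi{sequence} is
\[
(s_1,\dots,s_{r+1})=\big(\sigma(P-p_1),\dots,\sigma(P-p_{r+1})\big).
\]
The map $\sigma$ is an \defi{$r$-signotope} if every sequence has at most one sign change. Equivalently, the
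extended sequence $(s_1,\dots,s_{r+1},-s_1)$ has exactly one. If this change follows $s_i$, we say that $P$ is
\defi{cut} between $p_i$ and $p_{i+1}$, where $p_{r+2}=p_1$.

An $r$-set $F\subset P$ is \defi{free} in $P$ if the sequence of $P$ still has at most one sign change after
$\sigma(F)$ is reversed. If $P$ is cut between $p_i$ and $p_{i+1}$, the free sets are exactly $P-p_i$ and
$P-p_{i+1}$. In other words, the free entries are the two next to the sign change, or the first and the last if
the sequence is constant.

A \defi{fliple} of $\sigma$ is an $r$-set $F$ that is free in every packet containing it. Reversing its sign gives a
signotope $\sigma[F]$, and these are the neighbors of $\sigma$ in $\GG^r_n$. The fliples of the all-plus signotope
are the intervals of length $r$, so
\begin{equation}
\label{eq:upper}
\delta^r_n\le n-r+1 .
\end{equation}
Two distinct $r$-sets are \defi{close} if they lie in a common packet.

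\begin{lemma}
\label{lem:close}
A packet contains at most two fliples of $\sigma$. If $F$ and $H$ are distinct fliples of $\sigma$, then $H$ is a fliple of
$\sigma[F]$ if and only if $F$ and $H$ are not close.
\end{lemma}

\begin{proof}
A packet has only two free sets. If $F$ and $H$ are not close, flipping $F$ affects no packet that contains $H$.
If $F=P-p$ and $H=P-p'$, then $P$ is cut between $p$ and $p'$. Flipping $F$ moves the cut to the other side of $p$,
so $H$ is no longer free in~$P$.
\end{proof}

\paragraph{Rotations.}
A \defi{rotation} moves the first element of $E$ to the end and reverses the signs of all $r$-sets that contain it;
see~\cite{BFS}. The sequence of a packet containing this element becomes $(-s_2,\dots,-s_{r+1},s_1)$, and the other
sequences do not change. Hence rotations preserve signotopes, cuts, and fliples.
Rotating $\ell$ times makes $\ell\in[n]$ the last element and turns $\sigma$ into
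\[
\sigma_\ell(F)=(-1)^{|F\cap[\ell]|}\,\sigma(F).
\]

\paragraph{Sweeps and extreme elements.}
We rely on the following result of Felsner and Weil.

\begin{lemma}[{\cite[Lemma~10]{FW}}, see also {\cite[Section~2]{BFS}}]
\label{lem:poset}
Let $\tau$ be an $r$-signotope on $E$. For every $r$-set $X=\{x_1<\dots<x_r\}$ put
$X-x_1\succ\dots\succ X-x_r$ if $\tau(X)=+$, and $X-x_1\prec\dots\prec X-x_r$ if $\tau(X)=-$.
The transitive closure of these relations is a partial order $\prec_\tau$ on the $(r-1)$-subsets of~$E$.
\end{lemma}

Extend $\tau$ to a map $\sigma$ on the $r$-subsets of $E+\ell$, where $\ell$ is a new last element. The packet
$X+\ell$ has the sequence $\sigma(X-x_1+\ell),\dots,\sigma(X-x_r+\ell),\tau(X)$. Therefore
\begin{equation}
\label{eq:downset}
\sigma\text{ is a signotope}\iff \{K:\sigma(K+\ell)=+\}\text{ is a down-set of }\prec_\tau .
\end{equation}

For $\ell\in[n]$, an \defi{$\ell$-fiber} of $\GG^r_n$ consists of all signotopes with a given restriction to $[n]-\ell$.
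Let $\EE^+_\ell$ be the set of signotopes $\sigma$ with $\sigma_\ell(F)=+$ for all $F\ni\ell$, and define $\EE^-_\ell$ in the same way.
We call $\ell$ \defi{extreme} in $\sigma$ if $\sigma\in\EE_\ell:=\EE_\ell^+\cup\EE_\ell^-$.
An \defi{upward $\ell$-sweep} is a path in an $\ell$-fiber that ends in $\EE^+_\ell$ and whose flips all change a value of
$\sigma_\ell$ from $-$ to $+$. \defi{Downward $\ell$-sweeps} are defined symmetrically. A sweep flips each $r$-set at most once.

\begin{lemma}
\label{lem:sweep}
Let $n\ge r+1$ and $\ell\in[n]$.
\begin{enumerate}[(a)]
\item Every $\ell$-fiber has exactly one vertex in $\EE^+_\ell$ and one in $\EE^-_\ell$. Each of these two sets induces a copy
of $\GG^r_{n-1}$.
\item Every signotope $\sigma$ is the start of an upward and of a downward $\ell$-sweep, and two such sweeps share
only~$\sigma$. Every fliple containing $\ell$ is the first flip of some $\ell$-sweep.
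\item A signotope has at most two extreme elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:downset}, the vertices of an $\ell$-fiber correspond to the down-sets of a finite poset, and a flip adds or
removes one element. The full and the empty down-set give the vertices in $\EE^+_\ell$ and $\EE^-_\ell$. This proves (a) and~(b).

For (c), let $\ell<\ell'$ be extreme. Then $|F\cap(\ell,\ell']|$ has the same parity for all $r$-sets $F$ containing $\ell$ and $\ell'$.
Suppose there are elements $x\in(\ell,\ell')$ and $y\notin[\ell,\ell']$. Choose $F\supseteq\{\ell,x,\ell'\}$ with $y\notin F$.
Then $F$ and $F-x+y$ give different parities, a contradiction. So any two extreme elements are cyclically consecutive.
As $n\ge4$, there are at most two.
\end{proof}

The graph $\GG^r_r$ is a single edge. By induction, Lemma~\ref{lem:sweep} shows that $\GG^r_n$ is connected and has at least
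$2^{n-r+1}$ vertices. It also gives the standard lower bound on the degree.

\begin{lemma}
\label{lem:lower}
Let $\sigma$ be an $r$-signotope on $[n]$, where $n\ge r+1$. If some element is extreme, then $\sigma$ has at least
$\delta^r_{n-1}+1$ fliples. If $\ell$ is not extreme, then it lies in two fliples $F,F'$ with $\sigma_\ell(F)\ne\sigma_\ell(F')$.
Consequently, for all $n\ge r$,
\[
\delta^r_n\ge\min\{\,n-r+1,\ \lceil 2n/r\rceil\,\}.
\]
\end{lemma}

\begin{proof}
If $\ell$ is extreme, then $\sigma$ has at least $\delta^r_{n-1}$ neighbors in its copy of $\GG^r_{n-1}$ and another one in its
$\ell$-fiber. If $\ell$ is not extreme, take the first flips of an upward and of a downward $\ell$-sweep. Thus a signotope without
extreme elements has at least $2n/r$ fliples. The bound follows by induction, since $\delta^r_r=1$ and
$\lceil 2(n-1)/r\rceil+1\ge\lceil 2n/r\rceil$.
\end{proof}

\section{Connectivity of the Flip Graph}
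\label{sec:connectivity}

We first show that a small set of vertices leaves most of the sets $\EE_\ell$ in one component. In any other component all
sweeps of the corresponding elements are blocked. We use this to find as many vertices in the separator as some signotope
has fliples. In this section $d=n-r$.

\begin{lemma}
\label{lem:core}
Let $d\ge2$, and assume that $\GG^r_{n-1}$ is $\min\{d,3\}$-connected. Let $U$ be a set of at most $d$ vertices of $\GG^r_n$, and call
$\ell\in[n]$ \defi{safe} if $|U\cap\EE_\ell|\le2$. Then every $r$-set misses a safe element, and one component of $\GG^r_n-U$ contains
$\EE_\ell\setminus U$ for all safe~$\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sweep}(c), at most $2|U|/3<d$ elements are unsafe. An $r$-set misses $d$ elements, so one of them is safe.

Let $\ell$ be safe. By symmetry we may assume $|U\cap\EE^-_\ell|\le1$, so that $\EE^-_\ell\setminus U$ is connected.
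Suppose that $\EE^+_\ell\setminus U$ is connected as well. There are at least $2^d>d$ different $\ell$-fibers, so one of them avoids $U$
and joins the two sets. If $\EE^+_\ell\setminus U$ is not connected, then $d=2$ and $U\subseteq\EE^+_\ell$. In this case the $\ell$-fiber of each
vertex of $\EE^+_\ell\setminus U$ avoids $U$ and leads to $\EE^-_\ell$. Hence $\EE_\ell\setminus U$ lies in one component.

Let $\ell'\ne\ell$ be safe too. Each of the at least $2^{d-1}$ signotopes on $[n]\setminus\{\ell,\ell'\}$ extends to $[n]-\ell$, and from there to a
vertex of $\EE^+_\ell$ and to a vertex of $\EE^-_\ell$. These two vertices differ on an $r$-set that misses $\ell'$. Therefore $\EE_\ell$ meets at least
$2^d>d$ different $\ell'$-fibers. One of them avoids $U$ and joins $\EE_\ell$ to $\EE_{\ell'}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{lem:charge}
Let $U$ be a separator of $\GG^r_n$ of minimum size, and let $C$ be a component of $\GG^r_n-U$. Assume that every $r$-set misses an
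element $\ell$ with $C\cap\EE_\ell=\emptyset$. Then $|U|\ge\delta^r_n$.
\end{lemma}

\begin{proof}
Since $U$ is minimum, each of its vertices has a neighbor in every component of $\GG^r_n-U$. So there is a path
\[
\sigma\in C,\qquad u=\sigma[F]\in U,\qquad u[F']\in C',
\]
where $C'$ is another component. Clearly $F\ne F'$. For a vertex $w$, let $\Delta(w)$ be the family of $r$-sets on which $w$ differs
from~$\sigma$. We will find as many vertices in $U$ as $\sigma$ has fliples, and we will tell them apart by~$\Delta$.

\paragraph{Step 1 (Witnesses near $\sigma$).}
Assign to each fliple $H$ of $\sigma$ the first of the following types that applies.
\begin{enumerate}[(i)]
\item $\sigma[H]\in U$. The witness of $H$ is $\sigma[H]$, with $\Delta=\{H\}$.

For the remaining types we have $\sigma[H]\in C$ and $H\ne F$.
\item $H$ is close to $F$.

For the remaining types, Lemma~\ref{lem:close} shows that $H$ is a fliple of $u$. The vertex $u[H]$ is adjacent to $\sigma[H]$, so it lies
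in $C\cup U$.
\item $u[H]\in U$. The witness of $H$ is $u[H]$, with $\Delta=\{F,H\}$.

For the remaining types we have $u[H]\in C$, and hence $H\ne F'$.
\item $H$ is close to $F'$.
\item $H$ is not close to $F'$. Then $u[F'][H]$ is adjacent to $u[H]\in C$ and to $u[F']\in C'$, so it lies in $U$. This is the witness of
$H$, with $\Delta=\{F,F',H\}$.
\end{enumerate}
The witnesses are distinct vertices of $U$. The fliples without a witness form the families $\HH_1$ of type (ii) and $\HH_2$ of type (iv).
Put $\HH=\HH_1\cup\HH_2$.

The set $F$ has type (i). If $F'$ is a fliple of $\sigma$, then it is not close to $F$ by Lemma~\ref{lem:close}. In that case $\sigma[F']$ is adjacent to
both $\sigma$ and $u[F']$, so $F'$ has type (i) as well. Hence $\Delta(w)\cap\HH=\emptyset$ for every witness~$w$. It remains to find $|\HH|$ vertices
$w\in U$ with $\Delta(w)\cap\HH\ne\emptyset$, and we may assume $\HH\ne\emptyset$.

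\paragraph{Step 2 (Sweeping the larger family).}
Let $(X,\HH^*)=(F,\HH_1)$ if $|\HH_1|\ge|\HH_2|$, and let $(X,\HH^*)=(F',\HH_2)$ otherwise. Choose $\ell\notin X$ with $C\cap\EE_\ell=\emptyset$.
Every $\ell$-sweep that visits $C$ has to leave $C$, and it does so at a vertex of~$U$. Call
\[
\mu(w)=\{H\in\Delta(w):\ell\notin H\}
\]
the \defi{marker} of $w$. The marker is constant along an $\ell$-sweep.

At most one member of $\HH^*$ contains $\ell$. Indeed, such a member is close to $X$ and thus lies in the packet $X+\ell$. Moreover, $X$ and the
members of $\HH^*$ are fliples of one signotope, namely of $\sigma$ if $X=F$ and of $u$ if $X=F'$. So Lemma~\ref{lem:close} applies.

If $H\in\HH^*$ misses $\ell$, then an upward and a downward $\ell$-sweep from $\sigma[H]\in C$ give two distinct vertices of $U$ with marker $\{H\}$.
If $H\in\HH^*$ contains $\ell$, take an $\ell$-sweep from $\sigma$ whose first flip is $H$. It gives a vertex $w\in U$ with empty marker and $H\in\Delta(w)$.
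Altogether we obtain at least $2|\HH^*|-1$ vertices of the required kind. This suffices unless $|\HH_1|=|\HH_2|$.

\paragraph{Step 3 (The tie).}
If $|\HH_1|=|\HH_2|$, then $X=F$ and we need one more vertex. Pick $H\in\HH_2$. If $\ell\notin H$, an $\ell$-sweep from $\sigma[H]$ gives a vertex of $U$ with
marker $\{H\}$. If $\ell\in H$, take an $\ell$-sweep from $u$ whose first flip is $H$. It visits $u[H]\in C$, and later it reaches a vertex $w\in U$. This vertex has
marker $\{F\}$, and $H\in\Delta(w)$. Neither marker occurred in Step~2.

Thus $|U|$ is at least the degree of~$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pseudolines} and~\ref{thm:connectivity}]
The connectivity is at most $\delta^r_n$. We prove the converse by induction on $n$. The graph $\GG^r_r$ is an edge and $\GG^r_{r+1}$ is a cycle, so let
$d\ge2$. By induction and Lemma~\ref{lem:lower}, the graph $\GG^r_{n-1}$ is $\min\{d,3\}$-connected.

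Suppose that a minimum separator $U$ has fewer than $\delta^r_n$ vertices. Then $|U|\le d$ by~\eqref{eq:upper}. Let $C$ be a component of $\GG^r_n-U$ other than
the one given by Lemma~\ref{lem:core}. Then $C\cap\EE_\ell=\emptyset$ for every safe $\ell$, and every $r$-set misses a safe element.
Lemma~\ref{lem:charge} yields $|U|\ge\delta^r_n$, a contradiction. This proves Theorem~\ref{thm:connectivity}.

Theorem~\ref{thm:pseudolines} follows, because $\mathbf{F}_n\cong\GG^3_n$ by~\cite{FW} and $\delta^3_n\ge n-2$ by~\cite{FK}.
\end{proof}

\section{Minimum Degree of the Flip Graph}
\label{sec:degree}

In Section~\ref{ssec:rank4} we show how to add four elements to a suitable 4-signotope at the cost of only three fliples. In Section~\ref{ssec:higher} we raise
the rank at no cost. Section~\ref{ssec:small} deals with the case $n\le r+3$.

\subsection{A recursive construction in rank 4}
\label{ssec:rank4}

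To prepare for higher ranks we count slightly more than the fliples. A 4-set $F$ is a \defi{weak fliple} of a 4-signotope $\tau$ if it is free in $F+y$ whenever
$y\notin F$ is larger than $\min F$ or is the immediate predecessor of $\min F$. Every fliple is a weak fliple. Let $f(\tau)$ be the number of weak fliples.

A triple $T$ of consecutive elements is \defi{rising} if $\tau(T+y)=-$ for all $y<\min T$ and $\tau(T+y)=+$ for all $y>\max T$. It is \defi{falling} if the same holds
with the two signs exchanged. We call $\tau$ \defi{centered} if there are consecutive elements $c_1<c_2<c_3<c_4$ such that no triple other than $c_1c_2c_3$ is rising and no
triple other than $c_2c_3c_4$ is falling. For example, the all-plus signotope on four elements is centered.

\begin{lemma}
\label{lem:rising}
Let $\tau$ be a 4-signotope on $R$. Extend it by an element $a$ that precedes $R$, giving the same sign $s$ to all 4-sets that contain $a$. The result is a signotope.
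If $a+T$ is free in $a+T+y$ for all $y\in R\setminus T$, then $T$ is rising if $s=+$ and falling if $s=-$.
\end{lemma}

\begin{proof}
The packet $a+T+y$ has the sequence $\tau(T+y),s,s,s,s$, in which $a+T$ is not the first entry. So $a+T$ is free only if $y<\min T$ and $\tau(T+y)=-s$, or if $y>\max T$ and
$\tau(T+y)=s$.
\end{proof}

\begin{lemma}
\label{lem:four}
For every centered 4-signotope $\tau$ there is a centered 4-signotope $\sigma$ with four more elements and $f(\sigma)\le f(\tau)+3$.
\end{lemma}

\begin{proof}
Split the ground set $R$ of $\tau$ into $L=\{x\in R:x\le c_2\}$ and $M=\{x\in R:x\ge c_3\}$. Place four new elements $1<2<3<4$ in front of $R$.
Write each set as $X\cup Y$ with $X\subseteq\{1,2,3,4\}$ and $Y\subseteq R$. Let $\sigma$ agree with $\tau$ on $R$. A 4-set with $X\ne\emptyset$ gets the sign $-$ in the following
cases, and the sign $+$ otherwise:
\begin{itemize}
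\item $X=\{3\}$ or $X=\{4\}$;
\item $X=12$ and $Y\subseteq L$;
\item $X=34$ and $Y\subseteq M$;
\item $|X|=3$ and $Y\subseteq L$.
\end{itemize}
Packets $X\cup Y$ with $|X|\le1$ are covered by Lemma~\ref{lem:rising}. The sequences of all other packets are listed in Table~\ref{tab}, which shows that $\sigma$ is a signotope.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
$X$ & $|Y\cap L|=0$ & $|Y\cap L|=1$ & $|Y\cap L|=2$ & $|Y\cap L|=3$\\
\hline
$12$          & $\sq+++++$ & $\sq+++++$ & $\sq++++-$ & $\sq++---$\\
$34$          & $\sq-----$ & $\sq---++$ & $\sq--+++$ & $\sq--+++$\\
$13,14,23,24$ & $\sq-++++$ & $\sq-++++$ & $\sq-++++$ & $\sq-++++$\\
$123,124$     & $\sq+++++$ & $\sq++++-$ & $\sq++---$ & \\
$134,234$     & $\sq-++++$ & $\sq++++-$ & $\sq+++--$ & \\
$1234$        & $\sq+++++$ & $\sq----+$ & &
\end{tabular}
\caption{The sequence of the packet $X\cup Y$. The $i$-th entry belongs to the 4-set obtained by omitting the $i$-th smallest element.}
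\label{tab}
\end{table}

\paragraph{Weak fliples.}
A weak fliple of $\sigma$ inside $R$ is a weak fliple of $\tau$. Let $F=X\cup Y$ be a weak fliple with $X\ne\emptyset$. We claim that $F$ is one of
\[
1234,\qquad 12c_1c_2,\qquad 34c_3c_4 .
\]
Every packet used below arises from $F$ by adding an element that is allowed in the definition of a weak fliple.

\begin{itemize}
\item Let $X=\{1\}$ or $X=\{2\}$. By Lemma~\ref{lem:rising}, $Y=c_1c_2c_3$. The packet $12\cup Y$ has the sequence $\sq++++-$, and $F$ is one of its first two entries. So $F$ is not free.

\item Let $X=\{3\}$ or $X=\{4\}$. Now $Y=c_2c_3c_4$. The packet $34\cup Y$ has the sequence $\sq---++$, and again $F$ is one of the first two entries and is not free.

\item Let $X\in\{13,14,23,24\}$. Adding any element of $R$ gives the sequence $\sq-++++$. Here $F$ is one of the last three entries and is not free.

\item Let $X=12$. Then $F$ is the third entry of $123\cup Y$, which is free only if $Y\subseteq L$. For $y\in L\setminus Y$ the packet $F+y$ has the sequence $\sq++---$, which forces
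$y<\min Y$. Hence $Y=c_1c_2$.

\item Let $X=34$. Then $F$ is the first entry of $234\cup Y$, which is free only if $Y\subseteq M$. For $y\in M\setminus Y$ the packet $F+y$ has a constant sequence, which forces
$y>\max Y$. Hence $Y=c_3c_4$.

\item Let $|X|=3$. Considering the packet $1234\cup Y$, we see that either $X=123$ and $Y\subseteq L$, or $X=234$ and $Y\subseteq M$. Add to $F$ a second element of $L$ or of $M$,
respectively. The resulting sequence is $\sq++---$ or $\sq-++++$. In both cases $F$ is one of the last two entries and is not free.
\end{itemize}
This proves the claim, so $f(\sigma)\le f(\tau)+3$.

\paragraph{The new center.}
Let $b_1<b_2$ be the first two elements of $R$. Both lie in $L$. A triple $T\subseteq R$ is neither rising nor falling in $\sigma$, because $\sigma(1+T)\ne\sigma(4+T)$.
The same holds for $T=123$ and $T=234$, because $\sigma(T+c_2)\ne\sigma(T+c_3)$. The triple $34b_1$ is not falling, since $\sigma(134b_1)=-$. The triple $4b_1b_2$ is not rising, since
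$\sigma(14b_1b_2)=+$. Hence $\sigma$ is centered at $3,4,b_1,b_2$.
\end{proof}

Applied to the all-plus signotope on $R=\{5,6,7,8\}$, the construction gives Ziegler's signotope mentioned in the introduction. Its fliples are $1234$, $1256$, $3478$, and $5678$,
whereas Conjecture~\ref{conj} predicts at least five.

\begin{lemma}
\label{lem:rank4}
For every $d\ge0$ there is a 4-signotope on $d+4$ elements with at most $d+1-\lfloor d/4\rfloor$ weak fliples.
\end{lemma}

\begin{proof}
Write $d=4k+j$ with $0\le j\le3$. Start with the all-plus signotope on four elements and apply Lemma~\ref{lem:four} $k$ times. The result has at most $3k+1$ weak fliples and at most one
rising triple.

Now add a new first element as in Lemma~\ref{lem:rising}, with $s=+$. This creates at most one new weak fliple. Afterwards no triple of old elements is rising, so there is still at most one
rising triple. After $j$ such steps there are at most $3k+1+j=d+1-k$ weak fliples.
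\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}: Higher rank}
\label{ssec:higher}

\begin{lemma}
\label{lem:lift}
Let $\sigma$ be a 4-signotope on $E$, and let $s\ge1$. There is a $(4+s)$-signotope on $|E|+s$ elements with at most $f(\sigma)$ fliples.
\end{lemma}

\begin{proof}
Place a set $S$ of $s$ new elements in front of $E$. For a $(4+s)$-set $F$ let $F'\subseteq E$ consist of its four largest elements, and put $\rho(F)=\sigma(F')$.
Let $P$ be a packet and let $Q\subseteq E$ consist of its five largest elements. The sequence of $P$ under $\rho$ is the sequence of $Q$ under $\sigma$, with the first entry written $s+1$ times.
So $\rho$ is a signotope.

Let $F$ be a fliple of $\rho$, and put $F_0=F\setminus F'$ and $m=\max F_0$. We show that $F'$ is a weak fliple of $\sigma$ and that it determines $F$. Consider $P=F+y$ for $y\notin F$.

If $y>\min F'$, then $Q=F'+y$, and $F'$ is not its first entry. Since $F$ is free in $P$, the set $F'$ is free in~$Q$.

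If $y<\min F'$, then $F$ is one of the $s+1$ equal entries at the start of the sequence of $P$. As it is free, one of the following holds:
\begin{enumerate}[(i)]
\item $y<\min F_0$, and the sequence of $Q$ is constant;
\item $y>m$, and the sequence of $Q=F'+y$ changes sign directly after its first entry.
\end{enumerate}
Hence $F_0$ is an interval. If $m\in S$, then $F_0=S$. If $m\in E$, then $F_0$ misses $\min S$, and (i) with $y=\min S$ shows that the sequence of $F'+m$ is constant.

If $\min F'$ has an immediate predecessor $y$ in $E$, then $y=m$ or $y$ satisfies (ii). In both cases $F'$ is free in $F'+y$. So $F'$ is a weak fliple.
Moreover, $m$ is the largest $y\in E$ below $\min F'$ for which the sequence of $F'+y$ is constant, and $m=\max S$ if there is no such $y$. Thus $F'$ determines $m$, and $m$ determines the
interval~$F_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
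For the upper bound, take the signotope of Lemma~\ref{lem:rank4} with $d=n-r$. If $r>4$, apply Lemma~\ref{lem:lift} to it with $s=r-4$.
The lower bound is Lemma~\ref{lem:lower}, since $2n/r\le n-r+1$ in the given range.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}: At most $r+3$ elements}
\label{ssec:small}

A \defi{gap} is a pair of cyclically consecutive elements of $[n]$. It is \defi{active} in $\sigma$ if some packet containing both elements is cut between them. This notion is invariant under rotations.
A gap $\{a,a+1\}$ with $a<n$ is inactive if and only if $\sigma(K+a)=\sigma(K+(a+1))$ for all $(r-1)$-sets $K$ that miss both elements. Consequently:
\begin{equation}
\label{eq:symmetry}
\begin{minipage}{0.85\textwidth}
If an interval $I\subseteq[n]$ has no active gap between consecutive elements, then $\sigma(F)$ depends only on $F\setminus I$ and $|F\cap I|$.
\end{minipage}
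\end{equation}

\begin{lemma}
\label{lem:gap}
Let $n\ge r+2$, let $\{a,b\}$ be an active gap, and let $x\in\{a,b\}$. Then there is a fliple $F$ with $F\cap\{a,b\}=\{a,b\}-x$ such that $F+x$ is cut between $a$ and~$b$.
\end{lemma}

\begin{proof}
Rotate so that $a$ and $b$ are the last two elements, and let $\tau$ be the restriction of $\sigma$ to the other elements. By~\eqref{eq:downset}, the restrictions to $[n]-b$ and to $[n]-a$ correspond to
down-sets $D_a$ and $D_b$ of $\prec_\tau$. They differ because the gap is active, say $D_a\not\subseteq D_b$.

A maximal element $K$ of $D_a\setminus D_b$ is maximal in $D_a$. So $K+a$ is free in all packets that miss $b$. The packet $K+a+b$ is cut between $a$ and $b$, so $K+a$ is free there too. This settles $x=b$.
Likewise, a minimal element $K'$ of $D_a\setminus D_b$ is minimal in the complement of $D_b$, and $K'+b$ is the fliple required for $x=a$.
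\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
For $n\le r+2$ the statement follows from~\eqref{eq:upper} and Lemma~\ref{lem:lower}. Let $n=r+3$, and suppose that $\sigma$ has at most three fliples. By Lemma~\ref{lem:lower} no element is extreme, and every element lies
in at least two fliples. Hence there are exactly three fliples $F_1,F_2,F_3$, and their complements $X_1,X_2,X_3$ are pairwise disjoint triples.

Give the elements of $X_i$ the color $i$, with colors taken modulo~3. In cyclic order, and ignoring uncolored elements, the nine colored elements split into maximal monochromatic \defi{runs}. We show that the number of
runs is both odd and even.

\paragraph{The number of runs is odd.}
For $t\in[n]$ put
\[
\pi_i(t)=(-1)^{|X_i\cap[t]|}\sigma(F_i)=(-1)^t\sigma_t(F_i).
\]
If $\ell$ has color $i$, then the fliples containing $\ell$ are $F_{i+1}$ and $F_{i+2}$. Lemma~\ref{lem:lower} therefore gives
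\begin{equation}
\label{eq:opposite}
\pi_{i+1}(\ell)=-\pi_{i+2}(\ell).
\end{equation}
Define $\varepsilon(\ell)=\pi_i(\ell)\pi_{i+1}(\ell)$. Let $\ell'$ be the next colored element, and let $i'$ be its color. From $\ell$ to $\ell'$ only $\pi_{i'}$ changes sign. The one exception is that passing from $n$ to $1$ reverses
all three signs in addition, which affects neither $\varepsilon$ nor~\eqref{eq:opposite}. Applying~\eqref{eq:opposite} to $\ell$ and to $\ell'$ we find:
\begin{itemize}
\item If $i'=i$, then $\varepsilon(\ell')=-\varepsilon(\ell)$.
\item If $i'=i+1$, then $\pi_i(\ell)=\pi_{i+1}(\ell)=-\pi_{i+2}(\ell)$, so $\varepsilon(\ell)=\varepsilon(\ell')=+$.
\item If $i'=i+2$, then $\pi_i(\ell)=\pi_{i+2}(\ell)=-\pi_{i+1}(\ell)$, so $\varepsilon(\ell)=\varepsilon(\ell')=-$.
\end{itemize}
Around the circle, $\varepsilon$ changes an even number of times. So an even number of the nine steps keep the color, and an odd number of them start a new run.

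\paragraph{The number of runs is even.}
By Lemma~\ref{lem:gap}, both elements of an active gap are colored, and their colors differ. Moreover, if $x$ is one of them and has color $i$, then $F_i+x$ is cut at this gap. In particular, every active gap joins two
runs. It suffices to show that each run is incident to exactly one active gap.

Consider a run of color $i$ with first element $x$ and last element $x'$. The set $F_i$ is free in $F_i+x$. So this packet is cut between $x$ and some $y\in F_i$, where all elements of the arc strictly between $x$ and $y$ lie
in $X_i$. Rotate so that this arc, including its ends, is an interval. Then $\sigma(F_i)\ne\sigma(F_i+x-y)$, and by~\eqref{eq:symmetry} the arc contains an active gap. This gap is incident to our run.

Suppose that the gap before $x$ and the gap after $x'$ are both active. Rotate so that the arc $I$ from $x$ to $x'$ is an interval that contains neither the first nor the last element. No gap inside $I$ is active. By~\eqref{eq:symmetry},
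the packets $F_i+x$ and $F_i+x'$ have the same sequence. The first packet is cut directly before its elements in $I$, and the second directly after them. This gives two sign changes in one sequence, which is impossible.

The two parities contradict each other, so $\delta^r_{r+3}=4$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have determined for which $r$ and $n$ the conjecture of Felsner and Weil holds. Its two parts behave differently. The connectivity of $\GG^r_n$ equals the minimum degree without exception, while the predicted degree is correct
only for pseudolines and for $n\le r+3$.

We have not determined $\delta^r_n$ in general. The bounds of Theorem~\ref{thm:degree} agree for $n=r+4$ and $4\le r\le7$, where the value is~4. In rank~4 they place the minimum degree between $n/2$ and $3n/4+O(1)$.

\begin{question}
What is the asymptotic behavior of $\delta^4_n$?
\end{question}

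For large rank the gap is wider, since our upper bound depends only on $n-r$.

\begin{question}
Is there a constant $c>0$ such that $\delta^r_n\ge c\,(n-r)$ for all $n\ge r\ge 3$?
\end{question}

By Theorem~\ref{thm:connectivity}, any progress on these questions carries over to the connectivity. It would also be interesting to know whether the argument of Lemma~\ref{lem:charge} can be adapted to arrangements of pseudolines in the projective
plane, for which the connectivity was asked for in~\cite{AFORSV}.

\end{document}
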